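\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newcommand{\bpr}{\noindent{\bf Proof.~}}
\newcommand{\epr}{\hfill$\blacksquare$\medskip}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}

\title{The corrected Durfee inequality for weighted homogeneous complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Kerner and N\'emethi conjectured that the Milnor number and the geometric genus of an isolated complete intersection
singularity of dimension $n\ge3$ and codimension $r$ satisfy $\mu\ge C_{n,r}\,p_g$, where $C_{n,r}$ is an explicit
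constant built from Stirling numbers. We prove this, with strict inequality, for all weighted homogeneous and
semi-weighted homogeneous singularities. There is no restriction on the codimension, the degrees or the weights, and the
constant is optimal. The proof replaces the genus by an average of the Hilbert function and then changes the weights one
at a time until they are all equal.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Preface}
Inequalities of Durfee type bound the geometric genus of an isolated singularity by its Milnor number.
For hypersurfaces the optimal constant is now known. For complete intersections there is a precise conjecture, which
has been verified for cones and for singularities with very large Newton diagrams.

We prove it for all complete intersections with a good $\mC^*$-action. Both invariants are then determined by the degrees and
the weights. However, the genus is an alternating sum of $2^r$ lattice point counts, the weights can be of very different
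sizes, and the inequality is asymptotically an equality.

\subsection{General settings}
Let $(X,0)=\{f_1=\dots=f_r=0\}\subset(\mC^N,0)$ be an isolated complete intersection singularity (ICIS) of dimension
$n=N-r$. We always assume that $n\ge3$ and that the germ is not smooth. Denote by $\mu$ its Milnor number and by
$p_g=\dim (R^{n-1}\pi_*\mathcal{O}_{\widetilde X})_0$ its geometric genus, where $\pi:\widetilde X\to X$ is a resolution.

The germ is {\it weighted homogeneous} if each $f_j$ is homogeneous, of some degree $d_j$, for positive integer weights
$w_1,\dots,w_N$ of the coordinates. It is {\it semi-weighted homogeneous} if it is obtained from a weighted homogeneous ICIS
by adding to each $f_j$ terms of degree greater than $d_j$.

The constant of Kerner and N\'emethi is
\begin{equation}\label{EqC}
C_{n,r}=\binom{N-1}{n}\frac{N!}{r!\,\mathsf{S}(N,r)}=\binom{N-1}{n}\frac{n!}{\mE\,S^n}.
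\end{equation}
Here $\mathsf{S}(N,r)$ is the Stirling number of the second kind, and $S=t_1+\dots+t_r$ is a sum of independent random
variables uniform on $[0,1]$. The two expressions agree because $\mE\,e^{zS}=((e^z-1)/z)^r$.
We shall use that the constants decrease with the codimension \cite[Corollary 4.2]{KN2}:
\begin{equation}\label{EqMonotone}
(n+1)!=C_{n,1}>C_{n,2}>C_{n,3}>\dots
\end{equation}

\subsection{The problem, its history and the main results}
We list the results closest to ours. More of the history can be found in \cite{KN2,LYZ}.
\begin{itemize}
\item In 1978 Durfee \cite{Dur} conjectured that $\mu\ge6p_g$ for two-dimensional complete intersections.
\item In 1993 Xu and Yau \cite{XY} proved this for weighted homogeneous surfaces in $\mC^3$. In 2006 Yau and Zhang \cite{YZ}
proved $\mu\ge(n+1)!\,p_g$ for weighted homogeneous hypersurfaces of any dimension $n\ge2$.
\item In 2011 Kerner and N\'emethi \cite{KN1,KN2} found counterexamples in higher codimension. They conjectured that
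$\mu\ge C_{n,r}\,p_g$ for every ICIS with $n\ge3$, and proved this when all the weights are equal.
In \cite{KN3} they proved it for Newton non-degenerate germs whose diagrams are sufficiently large multiples of fixed convenient ones.
\item In 2026 Liu, Yau and Zhang \cite{LYZ} proved a refinement of $\mu>(n+1)!\,p_g$ for all isolated hypersurface
singularities with $n\ge3$. They also describe a proof of the unrefined inequality proposed by Du.
These results concern $r=1$ only.
\end{itemize}
Our main result is the following.
\begin{Theorem}\label{ThmMain}
Every weighted homogeneous ICIS of dimension $n\ge3$ and codimension $r$ satisfies $\mu>C_{n,r}\,p_g$.
\end{Theorem}
\begin{Corollary}\label{CorSQH}
The same inequality holds for every semi-weighted homogeneous ICIS.
\end{Corollary}
For $n\ge3$ the theorem contains both the theorem of Yau and Zhang and the homogeneous case of Kerner and N\'emethi.
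Its proof uses neither. We do not prove the conjecture for arbitrary complete intersections.

\subsection{Description of the method}
\paragraph{Averaging.} The genus is a value of the cumulative Hilbert function of $X$. Averaging this function over an
interval of length $w_1$, the smallest weight, makes it convex. Further averaging can only increase it.
If we average over all the weights, we get a spline which makes sense for real degrees and weights.

\paragraph{Marked weights.} This loses too much when some weights are close to the degrees.
Since the singularity is isolated, it is enough to leave out at most $n-1$ weights. We mark them, and keep the
corresponding sums discrete.

\paragraph{Degeneration to equal weights.} The normalized Milnor number is an affine function of each weight. When a weight
reaches one of the degrees, the two cancel and the codimension drops. So the normalized Milnor number is a convex
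combination of two simpler ones: in the first a weight cancels a degree, and in the second this weight is small.
We show that the bound for the genus is at most the same convex combination. After finitely many steps all the weights are
equal, and the problem becomes an inequality for the moments of $S$.

\subsection{The simplest examples}\label{SecExamples}
\paragraph{Cones.} Let all $w_i=1$ and all $d_j=d$. As $d\to\infty$ one has $\mu\sim\binom{N-1}{n}d^N$ and
$p_g\sim d^N\,\mE S^n/n!$. Thus $C_{n,r}$ cannot be increased, as observed in \cite{KN2}.

\paragraph{A case where marks are needed.} In $\mC^6$ take
\[
f_j=x_jy_1+x_{j+1}y_2+g_j(x_1,\dots,x_4),\qquad j=1,2,3,
\]
with $g_j$ general forms of degree $d$. The weights are $(1,1,1,1,d-1,d-1)$, and $C_{3,3}=40/3$.
As $d\to\infty$, averaging over all the weights bounds $C_{3,3}\,p_g/\mu$ by a quantity tending to $61/54$, which is useless.
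With the two large weights marked, the limit is $5/9$.

\subsection{Organization of the paper}
In \S\ref{SecAux} we reduce Theorem \ref{ThmMain} to a statement about real numbers. This statement is proved in
\S\ref{SecProof}. The moment estimate is in Appendix \ref{AppMoments}. One range of parameters in dimension three needs a
direct calculation, which is in Appendix \ref{AppThree}.

\section{Definitions and auxiliary results}\label{SecAux}
\subsection{On averaging operators}
Write $x_+=\max(x,0)$ and $e(x)=x_+^n/n!$. For $m\ge1$ let $\cP_m$ be the set of functions $\int(x-y)_+^m\,d\nu(y)$, where
$\nu$ is a locally finite positive measure with support bounded below. Then $\cP_{m+1}\subset\cP_m$.
If $\ph\in\cP_2$, both $\ph$ and $\ph'$ are convex. For $c>0$ put
\[
(A_c\ph)(x)=\frac1c\int_{x-c/2}^{x+c/2}\ph(y)\,dy,\qquad
(B_c\ph)(x)=c\sum_{k\ge0}\ph'\bigl(x-(k+\tfrac12)c\bigr).
\]
The operator $A_c$ preserves $\cP_m$, and $B_c$ maps $\cP_{m+1}$ to $\cP_m$. These operators commute.
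The Laplace transform $\int e^{-sx}\ph(x)\,dx$ is multiplied by $\sinh(cs/2)/(cs/2)$ under $A_c$, and by the reciprocal of
this function under $B_c$. If $\ph$ is convex, then $A_c\ph$ is convex, $A_c\ph\ge\ph$, and $A_c\ph$ is non-decreasing in $c$.

\subsection{On systems of degrees and weights}
Fix $n\ge3$ and a real number $\ell>0$. In the application $\ell$ is the smallest weight of $X$. It stays fixed when the
weights are changed.
\begin{Definition}
A {\bf system} $\si$ of codimension $r\ge0$ consists of positive real degrees $d_1\le\dots\le d_r$, positive real weights
$w_1\le\dots\le w_N$ with $N=n+r$, and a set $T$ of at most $n-1$ marked weights.

The system is {\bf tame} if $T=\varnothing$ and $w_{n+j}\le d_j/2$ for all $j$. It is {\bf admissible} if
\begin{enumerate}
\item[(a)] all the weights are at least $\ell$ and all the degrees are at least $2\ell$;
\item[(b)] every marked weight is smaller than every degree;
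\item[(c)] for $1\le j\le r$, at most $r-j$ unmarked weights exceed $d_j/2$.
\end{enumerate}
\end{Definition}
An admissible system without marks is tame. Put $|d|=\sum d_j$ and $|w|=\sum w_i$, and define
\begin{align}
M(\si)&=[z^n]\frac{\prod_i(1-w_iz)}{\prod_j(1-d_jz)}-(-1)^n\frac{\prod_i w_i}{\prod_j d_j},\label{EqM}\\
G(\si)&=\Bigl(\prod_{j}A_{d_j}\prod_{i\in T}B_{w_i}\,e\Bigr)\Bigl(\frac{|d|-|w|+\ell}{2}\Bigr).\label{EqG}
\end{align}
The function in (\ref{EqG}) lies in $\cP_1$, so $G(\si)\ge0$. If $T=\varnothing$, then
\begin{equation}\label{EqGtame}
n!\,G(\si)=\mE\Bigl(\sum_jd_jt_j-\frac{|w|-\ell}{2}\Bigr)_+^n.
\end{equation}
If $r=0$ and $|w|\ge\ell$, then $M(\si)=G(\si)=0$, because $B_c$ preserves vanishing on $(-\infty,0]$.

For $r\ge1$ let $g(z)=z^{-1}\prod_i(z-w_i)$. The residue theorem, applied to $g(z)/\prod_j(z-d_j)$, identifies $M$ with a
divided difference:
\begin{equation}\label{EqDivided}
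M(\si)=g[d_1,\dots,d_r].
\end{equation}

\subsection{On the weights of an isolated singularity}\label{SecWeights}
Let $X$ be a weighted homogeneous ICIS. An equation with a linear term can be used to eliminate a variable. This lowers $r$,
so by (\ref{EqMonotone}) we may assume that {\it no $f_j$ has a linear term}. Order the degrees and the weights
increasingly and put $\ell=w_1$. Then $d_1\ge2\ell$.

The graded ring $R=\mC[x]/(f_1,\dots,f_r)$ is normal, hence a domain, and $x_1\ne0$ in $R$.
\begin{Lemma}\label{LemMarks}
One can mark some of the weights $w_2,\dots,w_N$ so that the resulting system is admissible.
\end{Lemma}
\bpr Write the number of weights exceeding $d_j/2$ as $r-j+k_j$. If all $k_j\le0$, no marks are needed.
Otherwise let $k=\max k_j$ and let $J$ be the largest index with $k_J\ge1$.

Let $L_j$ be the coordinate subspace spanned by the variables of weight greater than $d_j/2$. The equations
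$f_1,\dots,f_j$ vanish on $L_j$, so $\dim(X\cap L_j)\ge k_j$. On the other hand $L_j\subset\{x_1=0\}$, so
$\dim(X\cap L_j)\le n-1$. Hence $k\le n-1$.

The subspace spanned by the $r-J+1$ variables $x_{n+J},\dots,x_N$ lies in $L_J$. At most $r-J$ equations are non-zero on it,
so it contains a point of $X\setminus\{0\}$. At this point $df_1\ne0$. As $f_1$ has no linear term, it contains a
monomial properly divisible by one of $x_{n+J},\dots,x_N$. Therefore $w_{n+J}<d_1$.

Mark the $k$ weights with indices $n+J-k+1,\dots,n+J$. These indices exceed $1$, and (a), (b) hold.
For $j>J$ condition (c) holds because $k_j\le0$. For $j\le J$ the weights exceeding $d_j/2$ are among the last
$r-j+k$ weights. These include all $k$ marked ones, which gives (c).
\epr

\subsection{On the two invariants}
Put $P=\prod d_j/\prod w_i$ and $a=|d|-|w|$. For real $x$ let $H(x)=\sum_{k\le x}\dim R_k$. We use two classical facts.
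\begin{itemize}
\item The formula of Greuel and Hamm \cite{GH} states that $\mu=P\cdot g[d_1,\dots,d_r]$. Equivalently, the Euler
characteristic of the Milnor fibre is $P\cdot[z^n]\prod_i(1+w_iz)/\prod_j(1+d_jz)$.
\item By Laufer and Yau \cite{Lau,Yau}, $p_g$ is the dimension of the space of germs of holomorphic $n$-forms on
$X\setminus\{0\}$ modulo the square integrable ones.
\end{itemize}
These forms are the multiples of $dx/df$, which is homogeneous of degree $-a$. A homogeneous form of positive degree is
square integrable near $0$, by scaling. So are its holomorphic multiples. Thus $p_g\le H(a)$. (Equality holds, but is not needed.)
\begin{Proposition}\label{PropReduction}
For the system $\si$ of Lemma \ref{LemMarks} one has $\mu=P\cdot M(\si)$ and $p_g\le P\cdot G(\si)$.
\end{Proposition}
\bpr The first claim follows from (\ref{EqDivided}). Since $x_1$ is not a zero divisor, $H(x)-H(x-w_1)$ is the
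cumulative Hilbert function of $R/x_1R$. It is non-decreasing, so $A_{w_1}H$ is convex. As $H$ is non-decreasing and $w_1=\ell$
is unmarked,
\[
H(a)\le(A_{w_1}H)\bigl(a+\tfrac{\ell}{2}\bigr)\le\Bigl(\prod_{i\notin T}A_{w_i}H\Bigr)\bigl(a+\tfrac{\ell}{2}\bigr).
\]
The Laplace transform of $H$ is $s^{-1}\prod_j(1-e^{-d_js})/\prod_i(1-e^{-w_is})$, and that of $e$ is $s^{-n-1}$.
Comparing transforms, we obtain an identity of continuous functions:
\[
\Bigl(\prod_{i\notin T}A_{w_i}H\Bigr)\bigl(x+\tfrac a2\bigr)=P\cdot\Bigl(\prod_jA_{d_j}\prod_{i\in T}B_{w_i}\,e\Bigr)(x).
\]
It remains to put $x=(a+\ell)/2$.
\epr

\section{The inequality}\label{SecProof}
By Proposition \ref{PropReduction}, Theorem \ref{ThmMain} is a consequence of the following statement.
\begin{Theorem}\label{ThmSystems}
Every admissible system of codimension $r\ge1$ satisfies
\begin{equation}\label{EqGoal}
M(\si)>C_{n,r}\,G(\si).
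\end{equation}
\end{Theorem}

\subsection{The degenerating step}
Let $0<\ep\le w<d$, and define $\theta\in[0,1)$ by $w=\theta d+(1-\theta)\ep$. Thus $1-\theta=(d-w)/(d-\ep)$.
The first lemma is for marked weights and the second for unmarked ones.
\begin{Lemma}\label{LemMarked}
If $\ph\in\cP_2$, then
\[
(A_dB_w\ph)\bigl(x+\tfrac{d-w}{2}\bigr)\le\theta\,\ph(x)+(1-\theta)\,(A_d\ph)\bigl(x+\tfrac{d-\ep}{2}\bigr).
\]
\end{Lemma}
\bpr The function $\psi(y)=\ph(y+d-w)-\ph(y)$ is convex, because $\ph'$ is. The left side equals
\[
\frac wd\sum_{k\ge1}\bigl(\ph(x+d-kw)-\ph(x-kw)\bigr)=\frac wd\,\ph(x)+\frac wd\sum_{k\ge0}\psi(x-kw).
\]
By convexity, $w\sum_{k\ge0}\psi(x-kw)\le\int_{-\infty}^{x+w/2}\psi=\int_{x+w/2}^{x+d-w/2}\ph$. So the left side is at most
\begin{equation}\label{EqMiddle}
\frac wd\,\ph(x)+\frac{d-w}{d}\,(A_{d-w}\ph)\bigl(x+\tfrac d2\bigr).
\end{equation}
On the right side, cut the interval $[x-\frac\ep2,\,x+d-\frac\ep2]$ at the point $x+\frac\ep2$. This gives
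\begin{align*}
(A_d\ph)\bigl(x+\tfrac{d-\ep}{2}\bigr)&=\frac\ep d\,(A_\ep\ph)(x)+\frac{d-\ep}{d}\,(A_{d-\ep}\ph)\bigl(x+\tfrac d2\bigr)\\
&\ge\frac\ep d\,\ph(x)+\frac{d-\ep}{d}\,(A_{d-w}\ph)\bigl(x+\tfrac d2\bigr).
\end{align*}
Hence the right side is at least (\ref{EqMiddle}).
\epr
\begin{Lemma}\label{LemUnmarked}
If $\ph\in\cP_3$, $w\le d/2$ and $\ep\le d/3$, then
\[
(A_d\ph)\bigl(x+\tfrac{d-w}{2}\bigr)\le\theta\,\ph(x)+(1-\theta)\,(A_d\ph)\bigl(x+\tfrac{d-\ep}{2}\bigr).
\]
\end{Lemma}
\bpr We count sign changes, in the manner of \cite{KarNov}. Normalize $d=1$, $x=0$, and put $b=1-w/2$.
We must show $\int\ph\,d\nu\ge0$ for the signed measure
\[
\nu=\theta\,\delta_0+(1-\theta)\,{\bf 1}_{[-\ep/2,\,1-\ep/2]}\,dy-{\bf 1}_{[-w/2,\,b]}\,dy.
\]
Apart from the atom, $\nu$ is non-positive to the left of $b$ and non-negative to the right. Its first moments are
\[
\int d\nu=\int y\,d\nu=0,\qquad\int y^2\,d\nu=\frac{\theta}{12}\bigl(3(1-w)(1-\ep)-1\bigr)\ge0.
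\]
Let $q$ be the polynomial of degree at most two which interpolates $\ph$ at the nodes $0,0,b$. Its coefficient of $y^2$ is
non-negative since $\ph$ is convex, so $\int q\,d\nu\ge0$. Moreover $\ph(y)-q(y)=\ph[0,0,b,y]\,y^2(y-b)$, and the divided
difference is non-negative since $\ph''$ is non-decreasing. Thus $\int(\ph-q)\,d\nu\ge0$.
\epr

Now choose a degree $d$ and a weight $w$ of a system $\si$, and a number $\ep$, with $0<\ep\le w<d$.
Let $\si'$ be obtained by deleting $d$ and $w$. Let $\si''$ be obtained by replacing $w$ with an unmarked weight $\ep$.
\begin{Corollary}\label{CorStep}
Assume that either $w$ is marked, or else $T=\varnothing$, $w\le d/2$ and $\ep\le d/3$.
Suppose that $\si''$ satisfies (\ref{EqGoal}), and that $\si'$ either satisfies (\ref{EqGoal}) in codimension $r-1$ or has $M=G=0$.
Then $\si$ satisfies (\ref{EqGoal}).
\end{Corollary}
\bpr Expression (\ref{EqM}) is affine in $w$ and equals $M(\si')$ at $w=d$. Hence
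\[
M(\si)=\theta M(\si')+(1-\theta)M(\si'').
\]
Write $G(\si')=\ph(x)$ as in (\ref{EqG}). If $w$ is marked, then $\si'$ has at most $n-2$ marks and $\ph\in\cP_2$.
In the other case $\ph\in\cP_n\subset\cP_3$. The corresponding lemma says that
\[
G(\si)\le\theta G(\si')+(1-\theta)G(\si'').
\]
By (\ref{EqMonotone}) and $G\ge0$ we have $M(\si')\ge C_{n,r}G(\si')$. Since $\theta<1$, the claim follows.
\epr

\subsection{Systems with equal weights}
Let $\la$ be uniformly distributed on the simplex $\Delta=\{\la_j\ge0,\ \sum_{j=1}^r\la_j=1\}$, independently of
$t=(t_1,\dots,t_r)$. The next lemma reduces the problem to equal degrees. It plays the role of the FKG-type inequality of \cite{KN4}.
\begin{Lemma}\label{LemSlice}
If $\Phi$ is a convex Lipschitz function on $\Delta$ and $0<s<r$, then $\mE(\Phi(t/S)\mid S=s)\le\mE\,\Phi(\la)$.
\end{Lemma}
\bpr Assume $r\ge2$. The conditional law $\nu$ of $t/S$ is uniform on $\Delta\cap\{\max\la_j\le1/s\}$.
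Consider the random linear map which chooses a pair $i<j$ and a number $u\in[0,1]$ uniformly, and replaces
$(\la_i,\la_j)$ by $(u,1-u)\cdot(\la_i+\la_j)$. Let $K$ be the corresponding averaging operator on functions.
It preserves convexity, and the uniform measure on $\Delta$ is invariant.

Under $\nu$, when the other coordinates are fixed, $\la_i$ is uniform on a subinterval of $[0,\la_i+\la_j]$ with the same
midpoint. Hence $\int\Phi\,d\nu\le\int K\Phi\,d\nu$, and by iteration $\int\Phi\,d\nu\le\int K^m\Phi\,d\nu$ for all $m$.

Let $\delta$ be the difference of two points of $\Delta$. None of the maps increases $\|\delta\|_1$. If the chosen pair
consists of the largest and the smallest entry of $\delta$, the norm drops by at least $\|\delta\|_1/r$.
So the expected norm tends to zero geometrically, and $K^m\Phi\to\mE\,\Phi(\la)$ uniformly.
\epr

Call a triple $(n,r,\kappa)$ {\it good} in each of the following cases:
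\[
n\ge4,\ \kappa=\tfrac32;\qquad\quad n=3,\ r\le2,\ \kappa=\tfrac32;\qquad\quad n=3,\ \kappa=1.
\]
A good triple stays good when $r$ is lowered. The following estimate is proved in Appendix \ref{AppMoments}.
\begin{Lemma}\label{LemMoments}
For a good triple with $r\ge1$ and for $0\le y\le\frac13$,
\[
\mE\Bigl(S-\frac{N-\kappa}{2}\,y\Bigr)_+^n\le\Bigl(1-\frac{N}{N-1}\,y\Bigr)^n\,\mE S^n.
\]
\end{Lemma}
\begin{Proposition}\label{PropTame}
Let $(n,r,\kappa)$ be good, $r\ge1$ and $\ep=\ell/\kappa$. Every tame system of codimension $r$ with $w_1\ge\ep$ and
$d_1\ge3\ep$ satisfies (\ref{EqGoal}).
\end{Proposition}
\bpr Suppose first that all the weights equal $\ep$. Put $\xi=\sum d_j\la_j$, so that $\xi\ge3\ep$.
Start from (\ref{EqGtame}), apply Lemma \ref{LemSlice} for each value of $S$, and then Lemma \ref{LemMoments} with $y=\ep/\xi$:
\begin{equation}\label{EqUpper}
n!\,G(\si)\le\mE\Bigl(S\xi-\frac{N-\kappa}{2}\,\ep\Bigr)_+^n\le\mE S^n\cdot\mE\Bigl(\xi-\frac{N\ep}{N-1}\Bigr)^n.
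\end{equation}
For $z\ge\ep$ we have $g(z)=(z-\ep)^N/z=N\int_0^1(\tau z-\ep)_+^{N-1}\,d\tau$. Therefore, for $z\ge3\ep$,
\[
\frac{g^{(r-1)}(z)}{(r-1)!}=\binom{N-1}{n}\int_0^1\Bigl(z-\frac{\ep}{\tau}\Bigr)_+^nN\tau^{N-1}\,d\tau
>\binom{N-1}{n}\Bigl(z-\frac{N\ep}{N-1}\Bigr)^n,
\]
by Jensen's inequality. By (\ref{EqDivided}) and the Hermite--Genocchi formula for divided differences,
$M(\si)=\mE\,g^{(r-1)}(\xi)/(r-1)!$. Together with (\ref{EqUpper}) and (\ref{EqC}) this gives (\ref{EqGoal}).

In general we use induction on the number of weights greater than $\ep$. If $w_N>\ep$, apply Corollary \ref{CorStep} to
$d=d_r$ and $w=w_N$. Both $\si'$ and $\si''$ are tame, have all weights at least $\ep$ and all degrees at least $3\ep$,
and have fewer weights greater than $\ep$. If $\si'$ has codimension $0$, its weights sum to at least $n\ep\ge\ell$, so
$M(\si')=G(\si')=0$.
\epr

\subsection{Completion of the proofs}
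\paragraph{Proof of Theorem \ref{ThmSystems}.} We use induction on the number of marks. If there are none, the system is
tame, and there are three cases.
\begin{itemize}
\item If $n\ge4$ or $r\le2$, apply Proposition \ref{PropTame} with $\kappa=\frac32$. Here $d_1\ge2\ell=3\ep$.
\item If $n=3$ and $d_1\ge3\ell$, apply it with $\kappa=1$.
\item The case $n=3$, $r\ge3$, $d_1<3\ell$ is Proposition \ref{PropThree} in Appendix \ref{AppThree}.
\end{itemize}
If $w$ is a marked weight, apply Corollary \ref{CorStep} with $d=d_1$ and $\ep=\ell$. The system $\si''$ is admissible,
because the new weight $\ell$ does not exceed $d_1/2$. The system $\si'$ is admissible, because deleting the lowest degree
does not change the number of degrees following any other one. Both have fewer marks. If $\si'$ has codimension $0$, then
$M(\si')=G(\si')=0$. This proves Theorem \ref{ThmSystems}, and with it Theorem \ref{ThmMain}.
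\epr

\paragraph{Proof of Corollary \ref{CorSQH}.} Rescaling the coordinates by the $\mC^*$-action gives a flat family $X_s$, with
$X_0$ a weighted homogeneous ICIS and $(X_s,0)\cong(X,0)$ for $s\ne0$. The geometric genus is upper semicontinuous in flat
families \cite{Elk}, so $p_g(X)\le p_g(X_0)$.

Let $B=\{\sum|x_i|^{2q/w_i}\le1\}$, where $q=\prod w_i$. For small $s$ the fibre $X_s$ is transversal to $\partial B$. For
small $s\neq0$, the set $X_s\cap B$ is the rescaled intersection of $X$ with a small weighted ball, which is a Milnor ball. So a smoothing
of $X_s\cap B$ is a Milnor fibre of both $X$ and $X_0$. Hence $\mu(X)=\mu(X_0)>C_{n,r}\,p_g(X_0)\ge C_{n,r}\,p_g(X)$.
\epr

\appendix
\section{The moment estimate}\label{AppMoments}
Here we prove Lemma \ref{LemMoments}. Put $c=y(N-\kappa)/2$ and $m_k(c)=\mE(S-c)_+^k$.

\subsection{Dimension at least five}
Here $\kappa=\frac32$ and $0\le c\le(N-\frac32)/6$. Put $b=(N-1)(N-\frac32)/(2N)$. The claim is that
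$m_n(c)\le(1-c/b)^n\,m_n(0)$, and we may assume $c<r$. Note that
\begin{equation}\label{Eqb}
b>\frac N2-\frac54,\qquad b-c>\frac N3-1>\frac r3.
\end{equation}
Since $m_n'=-n\,m_{n-1}$, it suffices to show that $\rho=m_n/m_{n-1}$ is at most $b-c$ throughout this range.

If $h'$ is convex, integration by parts gives
\[
\int_0^1\bigl(u-\tfrac12\bigr)h(u)\,du=\frac1{12}\int_0^16u(1-u)\,h'(u)\,du\le\frac1{12}\int_0^1h'(u)\,du.
\]
Apply this to $(S-c)_+^{n-1}$ as a function of each $t_j$, and add. We get
\[
m_n\le\Bigl(\frac r2-c\Bigr)m_{n-1}+\frac{(n-1)r}{12}\,m_{n-2}.
\]
The function $m_n(c)$ is a convolution of log-concave functions, so it is log-concave \cite{Pre}. This means that
$(n-1)\,m_nm_{n-2}\le n\,m_{n-1}^2$. Therefore
\[
\rho\le\frac r2-c+\frac{nr}{12\rho}.
\]
If $\rho>b-c$, then (\ref{Eqb}) and $n\ge5$ give $\rho<\frac r2-c+\frac n4\le\frac N2-\frac54-c<b-c$, a contradiction.

\subsection{Dimension four}
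The function $m_n(c)^{1/n}$ is convex in $y$, and the lemma is an equality at $y=0$. So in the remaining cases it is
enough to take $y=\frac13$. The variable $S$ is symmetric about $r/2$. Its variance is $r/12$ and its fourth central moment
is $r^2/48-r/120$.

For $n=4$ we have $c=(2r+5)/12$, and
\[
81\,m_4(c)\le81\,\mE(S-c)^4=r^4-\frac{r^3}{2}-\frac{3r^2}{16}-\frac{233r}{160}+\frac{625}{256}<r^4+\frac12.
\]
Since $16\,\mE S^4\ge r^3(r+2)$, the right side of the lemma, multiplied by $81$, is
\[
16\,\mE S^4\Bigl(1-\frac1{2r+6}\Bigr)^4\ge r^3(r+2)\,\frac{r+1}{r+3}=r^4+\frac{2r^3}{r+3}\ge r^4+\frac12.
\]

\subsection{Dimension three}
Now $\mE S^3=r^2(r+1)/8$. For $\kappa=\frac32$ and $r=1,2$ the required inequalities are, respectively,
\[
\frac14\Bigl(\frac7{12}\Bigr)^4<0.03<\frac14\Bigl(\frac59\Bigr)^3,\qquad
\frac{17^5-2\cdot5^5}{20\cdot12^5}<0.29<\frac32\Bigl(\frac7{12}\Bigr)^3.
\]
They imply the cases $\kappa=1$, $r\le2$.

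We need one more bound, which is also used in Appendix \ref{AppThree}. Let $Y$ be a constant plus a sum of independent
uniform variables, with mean $\alpha>0$ and variance $\beta$. Then
\begin{equation}\label{EqThird}
\mE Y_+^3\le\alpha^3+3\alpha\beta+\frac{81}{512}\,\frac{\beta^2}{\alpha}.
\end{equation}
Indeed, $Y$ is symmetric about $\alpha$, so $\mE Y^3=\alpha^3+3\alpha\beta$. For $u\ge0$ one has
$u^3\le\frac{27}{256}(\alpha+u)^4/\alpha$. Finally $\mE(Y-\alpha)^4\le3\beta^2$, and the event $Y<0$ contributes at most half of this moment.

For $\kappa=1$ and $r\ge3$, apply (\ref{EqThird}) to $Y=S-c$, with $\alpha=(r-1)/3$ and $\beta=r/12$:
\[
27\,m_3(c)\le r^3-\frac34r^2+\frac34r-1+\frac{r^2}{10}.
\]
The right side of the lemma, multiplied by $27$, is larger:
\[
r^2(r+1)\Bigl(1-\frac1{2r+4}\Bigr)^3\ge r^3-\frac{r^2}2+\frac{3r^2}{2(r+2)}\ge r^3-\frac{r^2}{2}+\frac34r.
\]
This completes the proof of Lemma \ref{LemMoments}.
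\epr

\section{Threefolds with an equation of low degree}\label{AppThree}
\begin{Proposition}\label{PropThree}
Let $n=3$ and $r\ge3$. Every tame system with $w_1\ge\ell$ and $d_1<3\ell$ satisfies (\ref{EqGoal}).
\end{Proposition}
\bpr By homogeneity take $\ell=1$. Put
\begin{gather*}
\omega_j=w_{3+j},\qquad z_j=d_j-\omega_j,\qquad v=d_1/2,\qquad V=w_1+w_2+w_3,\\
Z=\sum z_j,\qquad Z_2=\sum z_j^2,\qquad D_2=\sum d_j^2,\qquad p_k=\sum d_j^k-\sum w_i^k.
\end{gather*}
Then $1\le\omega_j\le d_j/2\le z_j$ and $1\le w_1\le w_2\le w_3\le v<\frac32$. In particular $p_1=Z-V\ge Z-rv\ge0$.

We have $C_{3,r}=8(r+2)/r$ and $6M(\si)>p_1^3+3p_1p_2+2p_3$. Use (\ref{EqGtame}) and (\ref{EqThird}) with
$\alpha=(p_1+1)/2$ and $\beta=D_2/12$. As $\frac9{512}<\frac1{56}$, we get
\[
48\,G(\si)\le(p_1+1)^3+(p_1+1)D_2+\frac{D_2^2}{56(p_1+1)}.
\]
So it suffices to prove
\begin{equation}\label{EqThreeGoal}
p_1\Delta_1+\Delta_2\ge\frac{(r+2)D_2^2}{56(p_1+1)},
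\end{equation}
where
\begin{align*}
\Delta_1&=r(3p_2-D_2)-2p_1^2-3(r+2)(p_1+1),\\
\Delta_2&=2rp_3-2p_1D_2-(r+2)(1+D_2).
\end{align*}

\paragraph{The term $\Delta_1$.} We have $2d_j^2-3\omega_j^2=2z_j^2+4z_j\omega_j-\omega_j^2\ge2z_j^2+3z_j$ and
$w_1^2+w_2^2+w_3^2\le w_3V$. Hence
\[
\Delta_1-2(rZ_2-Z^2)\ge(4V-6)Z-3rw_3V-2V^2+3(r+2)(V-1).
\]
Now $Z\ge rw_3$, $w_3\le V-2$ and $3\le V<\frac92$. So the right side is at least
\[
r(V^2-5V+9)-2V^2+6V-6\ge V^2-9V+21>0.
\]

\paragraph{The term $\Delta_2$.} We have $d_j^3-\omega_j^3\ge z_jd_j^2+\frac34\omega_jd_j^2$. For $i<j$,
\[
(z_j-z_i)(d_j^2-d_i^2)\ge-\tfrac14(\omega_j-\omega_i)^2(d_i+d_j)\ge-\tfrac14(\omega_j-1)\,d_j^2.
\]
Summing over the pairs gives $r\sum z_jd_j^2-ZD_2\ge-\frac r4\sum(\omega_j-1)d_j^2$. Therefore
\[
2r\sum(d_j^3-\omega_j^3)-2ZD_2\ge\tfrac32\,rD_2.
\]
Also $r(w_1^3+w_2^3+w_3^3)\le VD_2/4$, and $r+2\le D_2/2$ because $D_2\ge4r$. Thus
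\[
\Delta_2\ge\Bigl(\frac{3r}2+\frac{3V}{2}-(r+2)-\frac12\Bigr)D_2\ge\frac{r+2}{2}\,D_2.
\]

\paragraph{Comparison.} We have shown that
\begin{equation}\label{EqLower}
\frac{p_1\Delta_1+\Delta_2}{D_2}\ge\frac{r+2}{2}+\frac{2p_1(rZ_2-Z^2)}{D_2}.
\end{equation}
Let $\zeta=\max z_j$. Then $Z_2\le vZ+\zeta(Z-rv)\le vV+(v+\zeta)p_1$, so
\[
D_2\le4Z_2\le27+(4\zeta+6)\,p_1.
\]
If $\zeta\le\frac{11}2$, then $D_2\le28(p_1+1)$, and (\ref{EqLower}) implies (\ref{EqThreeGoal}).

Let $\zeta>\frac{11}{2}$. Then $p_1\ge\zeta-v>4$, so $D_2\le(4\zeta+13)p_1$. Since $z_1<2$, we have
$rZ_2-Z^2\ge r(\zeta-2)^2/2$. The last term of (\ref{EqLower}) is therefore at least $r(\zeta-2)^2/(4\zeta+13)$.
On the other hand $D_2\le(4\zeta+6)(p_1+1)$, so
\[
\frac{(r+2)D_2}{56(p_1+1)}\le\frac{r+2}{2}+\frac{r+2}{14}\Bigl(\zeta-\frac{11}2\Bigr)
\le\frac{r+2}{2}+\frac r8\Bigl(\zeta-\frac{11}2\Bigr).
\]
Finally, $8(\zeta-2)^2-(\zeta-\frac{11}2)(4\zeta+13)=4\zeta^2-23\zeta+\frac{207}2>0$. This proves (\ref{EqThreeGoal}).
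\epr

\end{document}
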